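# Structure Detection in Ferromagnets at All Temperatures and Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many samples are needed to distinguish independent spins from a ferromagnetic Ising model whose graph contains a copy of a given graph. Cao, Neykov and Liu found a rate governed by arboricity, under restrictions on the temperature, the size of the graph and the signal strength. We prove upper and lower bounds without these restrictions, in terms of three explicit parameters. The main parameter is a weighted weak colouring number, which replaces arboricity. Up to a constant rescaling of the signal, the bounds are always within a factor $O(\log d)$ of each other in dimension $d$. They match up to constants outside the crossovers between the parameters, and in particular at every temperature for graphs with at most $d^{1/2-\epsilon}$ vertices. At high temperature we remove the remaining factor: for an arbitrary class of alternatives, the best second moment lower bound is attained up to constants.

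## 1 Introduction

A graphical model records the dependence among many variables in a graph. Before estimating that graph, one may ask whether the data show any trace of a structure of interest, such as a clique or a hub. This paper studies the sample complexity of this question for binary data, in the framework of Cao, Neykov and Liu (2018), cited below as CNL.

**Zero-field ferromagnetic Ising model.** A *ferromagnet* on a finite set $V$ is a symmetric matrix $\Theta=(\theta_{uv})$ with nonnegative entries and zero diagonal. Its law $\mathbb P_\Theta$ has density
$$
L_\Theta(x)=Z_\Theta^{-1}\exp\Big(\sum_{u<v}\theta_{uv}x_ux_v\Big)
$$
with respect to the uniform law $\mathbb P_0$ on $\{\pm1\}^V$. Each edge is counted once, as in the proofs of CNL.

**Structure detection problems.** We observe i.i.d. vectors $X_1,\dots,X_n\in\{\pm1\}^d$, where $d\ge3$. For a set $\mathcal S$ of ferromagnets on $[d]$, the minimax risk and the sample complexity are
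$$
\gamma_n(\mathcal S)=\inf_\psi\Big[\mathbb P_0^{\otimes n}(\psi=1)+\sup_{\Theta\in\mathcal S}\mathbb P_\Theta^{\otimes n}(\psi=0)\Big],\qquad n^*(\mathcal S)=\min\{n:\gamma_n(\mathcal S)\le1/2\}.
$$
Let $G_*$ be a graph on $[d]$ with adjacency matrix $\mathrm A$, with $m\ge1$ edges, $s$ non-isolated vertices, maximum degree $\Delta$ and arboricity $\mathcal R$. Our main alternative is
$$
\mathcal S(G_*,\theta)=\{\Theta:\ \Theta\ge\theta\mathrm A_G\text{ entrywise for some copy }G\text{ of }G_*\},\qquad\theta>0.
$$
It allows extra edges and arbitrarily large couplings.

CNL assume $\|\Theta\|_F\le1/2$ and give a test that succeeds when $\theta\gtrsim\sqrt{\log d/(n\mathcal R)}$. Their lower bound matches this if $s\le d^{1/2-\epsilon}$ and if $\theta$ satisfies two further conditions, one of which is $\theta\le1/[8(\Delta\vee\sqrt{2m})]$. They ask whether the Frobenius condition is needed, and what happens when $s\gg\sqrt d$. Their parameter space is contained in ours and, when nonempty, contains the matrices $\theta\mathrm A_G$ used in our lower bound. Both of our bounds therefore apply to it.

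### 1.1 Main Contributions

First, we prove a lower bound for every $G_*$, $d$ and $\theta$. It depends on three parameters $\kappa,\eta,\zeta$ of the two-point function.

Second, we give a test for each parameter, with no temperature assumption. Up to a factor $8$ in $\theta$, the resulting sample complexity
$$
1+\min\Big\{\frac{\log d}{\kappa},\ \frac{\log d}{\eta},\ \frac1\zeta\Big\}
$$
is always optimal within a factor $O(\log d)$. It is optimal within a constant if $\zeta$ is the largest parameter, or if the largest exceeds the other two by a power of $d$. This removes the Frobenius condition and covers the dense regime. It also shows that the arboricity rate can be wrong by a polynomial factor even when $\|\Theta\|_F\le1/2$, so the side conditions in the lower bound of CNL cannot simply be dropped.

Third, for every set of ferromagnets with spectral norm bounded away from one, we characterize the sample complexity up to constant factors in $n$ and in the signal. This settles the high-temperature problem of CNL for arbitrary graph classes, with no incoherence, sparsity or scaling condition.

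### 1.2 Related Work

The closest work is CNL, and we know of no later improvement of its bounds for general graphs. Other testing problems for Ising models are studied by Daskalakis, Dikkala and Kamath (2018), who use a global correlation statistic for ferromagnets, by Neykov and Liu (2017), and by Gangrade, Nazer and Saligrama (2020).

For a subgraph planted in a random graph, Elimelech and Huleihel (2025) analyse count, degree and scan tests; see also Yu, Zadik and Zhang (2024). Our three tests are counterparts of these. The competition between sum and scan statistics appears in Butucea and Ingster (2013) and Arias-Castro and Verzelen (2014). In those models the edges are observed independently given the planted graph. Here correlations propagate along paths, which changes the answer. Our parameter $\kappa$ is modelled on the weak colouring numbers of Kierstead and Yang (2003).

Our third result uses reverse hypercontractivity (Borell, 1982). We derive the required form by the log-Sobolev method of Mossel, Oleszkiewicz and Sen (2013). Liu, van Handel and Verdú (2020) apply reverse hypercontractivity to converse bounds. Nagda and Wein (2026), building on work of Nagda and Raghavendra, use it to strengthen tests in Gaussian models at the price of a larger signal. Our test in Section 4 rests on the same principle.

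### 1.3 Notation

We write $\langle\cdot\rangle_\Theta$ for expectation under $\mathbb P_\Theta$, $x_A=\prod_{v\in A}x_v$, and $h_v=\sum_u\theta_{uv}x_u$ for the local field. The model with vertex $v$ deleted is $\Theta-v$, and $\|\Theta\|_2$ is the spectral norm. The letters $c,C$ denote positive absolute constants. We use four classical facts about ferromagnets.

* **(G)** (Griffiths, 1967; Kelly and Sherman, 1968.) Each $\langle x_A\rangle$ is nonnegative and nondecreasing in every coupling. Thus deleting vertices lowers correlations, and identifying vertices raises them.
* **(N)** (Newman, 1975.) $\langle x_{v_1}\cdots x_{v_{2k}}\rangle$ is at most the sum, over pairings of the indices, of $\prod\langle x_{v_i}x_{v_j}\rangle$. Vertices may repeat.
* **(F)** (Fisher, 1967.) $\langle x_ax_b\rangle\le\sum_p\prod_{e\in p}\theta_e$, summed over self-avoiding paths from $a$ to $b$.
* **(GHS)** (Griffiths, Hurst and Sherman, 1970.) The covariance of two spins is nonincreasing in nonnegative external fields. Conditioning on $x_u=1$ gives, for $u\ne a,b$,
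$$
\langle x_ax_b\rangle_\Theta\le\langle x_ax_b\rangle_{\Theta-u}+\langle x_ax_u\rangle_\Theta\langle x_ux_b\rangle_\Theta .
$$

### 1.4 Organization of the Paper

Sections 2 and 3 state the lower and upper bounds, with examples. Section 4 treats arbitrary classes at high temperature. Sections 5–7 prove the three theorems, and Section 8 describes what remains open. The lemmas are proved in Appendix A.

## 2 Lower Bounds

Let $\Sigma(\theta)$ be the matrix with zero diagonal and off-diagonal entries $\langle x_ux_v\rangle_{\theta\mathrm A}$.

**Definition 2.1 (Correlation parameters).** Given a linear order $\prec$ on $[d]$ and $u\prec v$, let $W_{vu}(\theta)$ be the correlation of $x_u$ and $x_v$ in the model $\theta\mathrm A$ after all vertices smaller than $u$ are deleted. Put
$$
\kappa(\theta)=1\wedge\min_\prec\max_v\sum_{u\prec v}W_{vu}(\theta)^2,\qquad
\eta(\theta)=\frac{\|\Sigma(\theta)\mathbf 1\|_\infty^2}{d},\qquad
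\zeta(\theta)=\Big(\frac{\mathbf 1^T\Sigma(\theta)\mathbf 1}{d}\Big)^2 .
$$
Let $\rho(\theta)\ge1$ be the ratio of the largest of these three numbers to the second largest, and set
$$
N_-(\theta)=\frac{\log(e\rho)}{\kappa}\wedge\frac{\log(e\rho)}{\eta}\wedge\frac1\zeta,\qquad
N_+(\theta)=\frac{\log d}{\kappa}\wedge\frac{\log d}{\eta}\wedge\frac1\zeta .
$$

**Theorem 2.2.** For every $G_*$, $d$ and $\theta$, if $n\le cN_-(2\theta)$ then
$$
\gamma_n[\mathcal S(G_*,\theta)]\ge1-C\sqrt{n/N_-(2\theta)} .
$$
If $\zeta(2\theta)$ is not the largest of the three parameters, $C$ may be replaced by $C\rho(2\theta)^{-1/5}$.

The full proof is in Section 5.

*Proof sketch.* **Step 1. Expanding the second moment.** We expand the $\chi^2$-divergence in the Fourier basis and record which vertices have been used after each sample.

**Step 2. Adding one sample.** The effect of a new sample is a sum of correlations in two copies of $G_*$ glued along the used vertices. Correlation inequalities bound it in terms of $\kappa,\eta,\zeta$.

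**Step 3. Solving a recursion.** The bound is absorbed into vertex weights, whose growth we control for $n$ steps. ∎

**Remark 2.3.** We always have
$$
\kappa(\theta)\ge1\wedge\mathcal R\tanh^2\theta,\qquad\Sigma_{uv}(\theta)\le2\sqrt{\kappa(\theta)}. \tag{2.1}
$$
For the first inequality, some subgraph on $k\ge2$ vertices has more than $(\mathcal R-1)(k-1)$ edges. In any order, some vertex therefore has at least $\mathcal R$ smaller neighbours, and $W_{vu}\ge\tanh\theta$ on edges. The second inequality is trivial if $\kappa=1$. Otherwise take an optimal order and $u\prec v$, and delete the vertices $r\prec u$ in increasing order. By (GHS), $\Sigma_{uv}\le W_{vu}+\sum_{r\prec u}W_{ur}W_{vr}\le\sqrt\kappa+\kappa$.

The parameters can also be computed by counting paths. Let $\overline\Sigma_{uv}(\theta)=\sum_p\theta^{|p|}$ for $u\neq v$, summed over self-avoiding paths of $G_*$ from $v$ to $u$. Let $\overline W_{vu}(\theta)$ be the same sum over paths whose smallest vertex is $u$, and put $\bar\kappa=\min_\prec\max_v\sum_{u\prec v}\overline W_{vu}^2$. Weak colouring numbers are defined by the same kind of path.

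**Proposition 2.4.** We have $\Sigma(\theta)\le\overline\Sigma(\theta)$ off the diagonal, and $\kappa(\theta)\le\bar\kappa(\theta)$. Conversely, if $\kappa(8\theta)<1/32$, then $\overline\Sigma(\theta)\le\Sigma(4\theta)$ off the diagonal, and $\bar\kappa(\theta)\le8\kappa(8\theta)$.

The proof is in Appendix A.2.

### 2.1 Examples

**Example 2.5 (Weak couplings).** If $\theta\Delta\le1/2$, then
$$
\kappa\asymp\mathcal R\theta^2,\qquad\eta\asymp\Delta^2\theta^2/d,\qquad\zeta\asymp m^2\theta^2/d^2 .
$$

*Proof.* By (G) and (F), $\deg(u)\tanh\theta\le(\Sigma\mathbf 1)_u\le2\theta\deg(u)$. This gives $\eta$ and $\zeta$. Choose an order in which each vertex has at most $2\mathcal R$ smaller neighbours. Every path counted by $\overline W_{vu}$ ends with a step from some $w$ to a smaller neighbour. Hence row $v$ of $\overline W$ has Euclidean norm at most
$$
\sum_w[(I-\theta\mathrm A)^{-1}]_{vw}\,\theta\sqrt{2\mathcal R}\le2\theta\sqrt{2\mathcal R}.
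$$
Together with (2.1), this gives $\kappa$. ∎

**Example 2.6 (Stars).** For a star on $s$ vertices and $\theta\le2$,
$$
\kappa\asymp\theta^2,\qquad\eta\asymp s^2\theta^2/d,\qquad\zeta\asymp\eta/d+\eta^2 .
$$

*Proof.* The correlation is $\tanh\theta$ between the centre and a leaf, and $\tanh^2\theta$ between leaves. Placing the centre first gives $\kappa=\tanh^2\theta$. ∎

**Example 2.7 (Two hubs).** For $K_{2,b}$ and $\theta\le2$, we have $\kappa\asymp1\wedge(\theta^2+b^2\theta^4)$.

*Proof.* Place the hubs $1,2$ first. Then $\overline W_{21}=b\theta^2$. The only nonzero entries in the row of another vertex $v$ are $\overline W_{v2}=\theta$ and $\overline W_{v1}\le\theta+b\theta^3$. Conversely, summing out the other vertices gives $\Sigma_{12}\ge\tanh(b\tanh^2\theta)$, and (2.1) applies. ∎

## 3 Upper Bounds

The scan test of CNL uses a witnessing subgraph. Example 2.7 shows that the useful correlations need not lie along edges. We therefore scan with an auxiliary Ising model.

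**Definition 3.1 (Witnessing model).** A ferromagnet $B$ on a nonempty set $U\subseteq[d]$ is a *witnessing model for $\theta$ at level $t$* if
$$
\langle x_ux_v\rangle_B\le\Sigma_{uv}(\theta)\quad(u\ne v\in U),\qquad\langle h_v^2\rangle_B\ge t\quad(v\in U),
$$
where $h_v$ is the local field of $B$.

In the tests below, $\kappa,\eta,\zeta$ are evaluated at $\theta/4$. Section 6 constructs a witnessing model $B$ for $\theta$ at level $\kappa/4$. Let $k=|U|$ and $M_i=d^{-1/2}\sum_vX_{iv}$. Define
$$
\begin{aligned}
\psi_{\rm sum}(t)&=\mathbb 1\Big[\frac1n\sum_iM_i^2\ge1+\frac t2\Big],\\
\psi_{\rm deg}&=\psi_{\rm sum}(1)\vee\mathbb 1\Big[\max_u\frac1{n\sqrt d}\sum_i\sum_{v\ne u}X_{iu}X_{iv}\ge\frac{\sqrt\eta}2\Big],\\
\psi_{\rm scan}&=\mathbb 1\Big[\max_\phi\sum_i\log\frac{1+L_B(X_i\circ\phi)}2\ge\frac{n\kappa k}{128}\Big],
\end{aligned}
$$
where $\phi$ ranges over injections $U\to[d]$.

**Theorem 3.2.** For every $G_*$, $d$, $\theta$ and $\alpha\in(0,1)$, if
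$$
n\ge C\alpha^{-1}[1+N_+(\theta/4)],
$$
then one of $\psi_{\rm scan}$, $\psi_{\rm deg}$ and $\psi_{\rm sum}(1\wedge\sqrt\zeta)$ has risk at most $\alpha$ over $\mathcal S(G_*,\theta)$.

The full proof is in Section 6.

*Proof sketch.* **Step 1. Eliminating vertices.** A vertex with a small local field can be replaced by couplings among its neighbours without raising any two-point correlation.

**Step 2. Finding a witness.** If all vertices can be eliminated, the elimination order shows that $\kappa$ is small. Otherwise what remains is a witnessing model.

**Step 3. Analysing the tests.** A witnessing model has relative entropy at least $c\kappa$ per vertex, while scanning costs $\log d$ per vertex. The other two tests need only moment bounds. ∎

**Corollary 3.3.** Let $n^*=n^*[\mathcal S(G_*,\theta)]$ and $\epsilon\in(0,1/2)$.

1. We always have $cN_-(2\theta)\le n^*\le C[1+N_+(\theta/4)]$ and $N_-\ge N_+/\log d$.
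2. If $\zeta(2\theta)$ is the largest parameter, or if $\rho(2\theta)\ge d^\epsilon$, then $n^*\ge c\epsilon N_+(2\theta)$.
3. If $s\le d^{1/2-\epsilon}$, then for every $\theta>0$,
$$
\frac{c\,\epsilon\log d}{\kappa(2\theta)}\le n^*\le\frac{C\log d}{\kappa(\theta/4)} .
$$

*Proof.* The first two parts follow from the theorems and Definition 2.1. For the third, (2.1) gives $\eta\vee\zeta\le4\kappa s^2/d$. ∎

**Remark 3.4.** By (2.1), $n\gtrsim\log d\,[1\vee(\mathcal R\theta^2)^{-1}]$ always suffices. Thus the rate of CNL is achievable with no bound on $\|\Theta\|_F$. If $s=o(\sqrt d)$, then $\rho\ge d/(4s^2)\to\infty$. Theorem 2.2 and Example 2.5 then recover their lower bound for $G_*$ up to a constant, with risk tending to one, under the single side condition $\theta\Delta\le1/4$.

### 3.1 Examples

The following rates come from Corollary 3.3 and Section 2.1. Implied constants may depend on $\epsilon$.

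**Example 3.5 (Clique detection).** If $\theta\le1/(4s)$, then
$$
n^*\asymp\frac{\log d}{s\theta^2}\quad(s\le d^{2/3-\epsilon}),\qquad n^*\asymp\frac{d^2}{s^4\theta^2}\quad(s\ge d^{2/3}).
$$
The sparse rate thus persists well beyond $s=\sqrt d$.

**Example 3.6 (Star detection).** If $s\le d^{1/2-\epsilon}$, then $n^*\asymp\theta^{-2}\log d$ for all $\theta\le1$; the lower bound of CNL requires $\theta\lesssim1/s$. If $s\ge d^{1/2+\epsilon}$ and $s\theta\le d^{1/2-\epsilon}$, then $n^*\asymp d\log d/(s^2\theta^2)$.

**Example 3.7 (Failure of the arboricity rate).** Let $G_*=K_{2,b}$, with $b+2\le d^{1/2-\epsilon}$ and $1/b\le\theta\le1/(4\sqrt b)$. Then $\|\theta\mathrm A\|_F\le1/2$ and $\mathcal R=2$, but
$$
n^*\asymp\frac{\log d}{b^2\theta^4}.
$$
This is smaller than the arboricity rate by the factor $b^2\theta^2$, which can be of order $b$.

## 4 Arbitrary Classes at High Temperature

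For a nonempty set $\mathcal S$ of ferromagnets on $[d]$, the smallest $\chi^2$-divergence between a mixture over $\mathcal S$ and the null is
$$
\chi_n(\mathcal S)=\inf_\nu\ \mathbb E_{\Theta,\Theta'\sim\nu}\Big(\frac{Z_{\Theta+\Theta'}}{Z_\Theta Z_{\Theta'}}\Big)^n-1 .
$$
Here $\nu$ ranges over finitely supported priors on $\mathcal S$, and $\Theta,\Theta'$ are independent. In general a large second moment may be caused by rare events and does not yield a test. The next theorem shows that at high temperature a constant increase of the signal always overcomes this.

**Theorem 4.1.** For each $\delta\in(0,1)$ there is $c_\delta>0$ with the following property. If $\|\Theta\|_2\le1-\delta$ for all $\Theta\in\mathcal S$, then for all $n$ and $d$,
$$
1-\tfrac12\sqrt{\chi_n(\mathcal S)}\ \le\ \gamma_n(\mathcal S)\ \le\ \frac2{\sqrt{\chi_n(c_\delta\mathcal S)}} .
$$

The test squares the centred likelihood ratio of the optimal mixture and then averages it over random spin flips. The proof is in Section 7.

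Now let $\mathcal G_1$ be any class of nonempty graphs. The parameter space $\mathcal S$ of CNL consists of the ferromagnets with graph in $\mathcal G_1$, nonzero couplings at least $\theta$, and $\|\Theta\|_F\le1/2$. Assume it is nonempty, and let $\mathcal G=\{G\in\mathcal G_1:\|\theta\mathrm A_G\|_F\le1/2\}$.

**Corollary 4.2.** Let $n_2(t)$ be the least $n$ with $\chi_n(\{t\mathrm A_G:G\in\mathcal G\})\ge1$. Then
$$
n_2(\theta)\le n^*(\mathcal S)\le5\,n_2(c\theta).
$$
The same holds with $c_\delta$ in place of $c$ if the constraint $\|\cdot\|_F\le1/2$ is replaced by $\|\cdot\|_2\le1-\delta$.

*Proof.* By Parseval's identity, $Z_{\Theta+\Theta'}/(Z_\Theta Z_{\Theta'})=\sum_A\langle x_A\rangle_\Theta\langle x_A\rangle_{\Theta'}$. By (G), the infimum in $\chi_n$ may therefore be restricted to the minimal couplings. Jensen's inequality gives $1+\chi_{5n}\ge(1+\chi_n)^5$. Now apply Theorem 4.1, noting that $2/\sqrt{31}<1/2$. ∎

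If $\mathcal G_1$ consists of the graphs containing $G_*$, then monotonicity and convexity show that the uniform prior on copies of $G_*$ is optimal.

## 5 Proof of Theorem 2.2

In this section unmarked brackets refer to $\theta\mathrm A$, while $\Sigma,\kappa,\eta,\zeta,\rho,N_-$ are evaluated at $2\theta$.

Let $\chi^2$ be the divergence of the uniform mixture over copies of $G_*$ from the null. Le Cam's bound is $\gamma_n\ge1-\frac12\sqrt{\chi^2}$. For a uniform permutation $\pi$ of $[d]$, Parseval's identity gives
$$
1+\chi^2=\mathbb E_\pi\Big(\sum_{A\subseteq[d]}\langle x_A\rangle\langle x_{\pi A}\rangle\Big)^n .
$$
For a positive vector $\lambda\in\mathbb R^d$, set $\Phi_0(\lambda)=1$ and
$$
\Phi_i(\lambda)=\sum_{A_1,\dots,A_i}\ \sum_\phi\ \prod_{u\in U}\frac{\lambda_u\lambda_{\phi u}}d\ \prod_{j\le i}\langle x_{A_j}\rangle\langle x_{\phi A_j}\rangle ,
$$
where $U=A_1\cup\dots\cup A_i$ and $\phi$ ranges over injections $U\to[d]$. Since $\mathbb P(\pi|_U=\phi)=(d-|U|)!/d!\le(e/d)^{|U|}$,
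$$
1+\chi^2\le\Phi_n(\sqrt e\,\mathbf 1). \tag{5.1}
$$

We next measure the effect of one more sample. With $\lambda_F=\prod_{v\in F}\lambda_v$, put
$$
K_U=\sum_{A\subseteq U}\langle x_A\rangle^2,\qquad
g_U(A,\ell)=\sum_{F\subseteq U^c,\,|F|=\ell}\lambda_F\langle x_{A\cup F}\rangle,\qquad
T(U)=\sum_{\ell\ge0}\frac{\ell!}{d^\ell}\sum_{A\subseteq U}g_U(A,\ell)^2 .
$$

**Lemma 5.1.** For every $U$, we have $K_U\le e^{\kappa|U|}$.

**Lemma 5.2.** If $\beta:=\|\lambda\|_\infty^2\sqrt\zeta\le1/4$, then
$$
T(U)\le K_U\exp\Big(8\beta^2+\frac2d\sum_{u\in U}(\Sigma\lambda)_u^2\Big).
$$

Fix a term of $\Phi_i(\lambda)$, and write $A_{i+1}=A\cup F$ with $A\subseteq U$ and $F\subseteq U^c$. An extension of $\phi$ to $F$ is given by its image and one of $|F|!$ bijections. Summing over these choices multiplies the term by
$$
\sum_\ell\frac{\ell!}{d^\ell}\sum_{A\subseteq U}g_U(A,\ell)\,g_{\phi U}(\phi A,\ell)\le\sqrt{T(U)T(\phi U)} .
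$$
When $\beta\le1/4$, the two lemmas therefore give
$$
\Phi_{i+1}(\lambda)\le e^{8\beta^2}\Phi_i(\lambda'),\qquad\lambda'_u=\lambda_u\exp\big(\kappa+(\Sigma\lambda)_u^2/d\big). \tag{5.2}
$$

Suppose that a positive vector $\Lambda$ satisfies
$$
\tfrac12+n\kappa+\frac nd(\Sigma\Lambda)_u^2\le\log\Lambda_u\ \text{ for all }u,\qquad\varepsilon:=n\zeta\|\Lambda\|_\infty^4\le\frac1{16}. \tag{5.3}
$$
By induction, the first $n$ iterates of $\lambda\mapsto\lambda'$, started at $\sqrt e\,\mathbf 1$, stay below $\Lambda$. Then (5.1) and (5.2) give $\chi^2\le e^{8\varepsilon}-1\le16\varepsilon$, and so
$$
\gamma_n\ge1-2\sqrt\varepsilon .
$$

It remains to choose $\Lambda$. Write $\omega=\log(e\rho)\le\rho$, and let $n\le cN_-$ with $c$ small.

*Case 1: $\zeta$ is largest.* Here $N_-=1/\zeta$. The vector $\Lambda=e\mathbf 1$ satisfies (5.3), with $\varepsilon=e^4n/N_-$.

*Case 2: $\kappa$ is largest.* Here $N_-=\omega/\kappa$. Take $\Lambda=e\rho^{1/8}\mathbf 1$. Then $n\kappa\le c\omega$ and $n(\Sigma\Lambda)_u^2/d\le e^2c\,\omega\rho^{-3/4}$, whereas $\log\Lambda_u-\frac12\ge\omega/8$. Moreover,
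$$
\varepsilon\le e^4\omega\rho^{-1/2}\,n/N_-\le C\rho^{-2/5}\,n/N_- . \tag{5.4}
$$
Hence (5.3) holds.

*Case 3: $\eta$ is largest.* Here $N_-=\omega/\eta$. Let $\sigma=\sqrt{d\eta}$ and $H=\{u:(\Sigma\mathbf 1)_u>\sigma/\sqrt\omega\}$. Take $\Lambda_u=e\rho^{1/8}$ on $H$ and $\Lambda_u=e$ elsewhere. Since $|H|\le d\sqrt{\zeta\omega}/\sigma$, inequality (2.1) gives
$$
\sum_{v\in H}\Sigma_{uv}\le\frac{2d\sqrt{\kappa\zeta\omega}}\sigma\le\frac{2\sigma\sqrt\omega}\rho,\qquad\text{so}\qquad(\Sigma\Lambda)_u\le e(\Sigma\mathbf 1)_u+\frac{C\sigma}{\sqrt\omega}.
$$
As $n\sigma^2/d\le c\omega$, the quantity $n(\Sigma\Lambda)_u^2/d$ is at most $Cc$ off $H$ and at most $Cc\omega$ on $H$. Also $n\kappa\le c\omega/\rho\le c$, and (5.4) holds as before. Hence (5.3) holds, and the theorem follows. ∎

## 6 Proof of Theorem 3.2

We first construct the witnessing model. To *eliminate* a vertex $v$ from a ferromagnet $B$ is to delete $v$ and replace each remaining coupling $B_{uw}$, $u\ne w$, by
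$$
B_{uw}+\tfrac14B_{uv}B_{vw}.
$$

**Lemma 6.1.** In any ferromagnet, $(1-\langle h_v^2\rangle)\langle x_ah_v\rangle\le\langle x_ax_v\rangle$ for $a\ne v$.

**Lemma 6.2.** If $\langle h_v^2\rangle_B\le1/4$, then eliminating $v$ raises no two-point correlation among the remaining vertices.

Fix $t\in(0,1/4]$. Starting from $\theta\mathrm A$, repeatedly eliminate any vertex with $\langle h_v^2\rangle<t$ in the current model. If a nonempty model remains, Lemma 6.2 shows that it is a witnessing model for $\theta$ at level $t$.

**Lemma 6.3.** If all vertices are eliminated, then $\bar\kappa(\theta/4)<t$, and $\overline\Sigma(\theta/4)\le\Sigma(\theta)$ off the diagonal.

From now on $\kappa,\eta,\zeta$ are evaluated at $\theta/4$. Take $t=\kappa/4$. By (F) we have $\bar\kappa(\theta/4)\ge\kappa>t$, so the procedure stops at a witnessing model $B$, on $k$ vertices say.

**Lemma 6.4.** If a ferromagnet $B$ on $k$ vertices has $\langle h_v^2\rangle_B\ge t$ for every $v$, where $0<t\le1/4$, then $\langle\log L_B\rangle_B\ge tk/8$.

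Fix $\Theta\in\mathcal S(G_*,\theta)$. The tests are invariant under relabelling, so we may assume $\Theta\ge\theta\mathrm A$.

**The scan test.** Put $y=\log L_B$ and
$$
Y=\log\frac{1+e^y}2=\frac y2+\log\cosh\frac y2 .
$$
Since $\langle e^Y\rangle_0=1$, Markov's inequality and a union bound show that the type I error is at most $d^ke^{-n\kappa k/128}$.

The function $y$ is a constant plus a nonnegative combination of the products $x_ux_v$. Hence (G), Definition 3.1 and Lemma 6.4 give
$$
\langle y\rangle_\Theta\ge\langle y\rangle_B\ge\kappa k/32,\qquad\text{so}\qquad\langle Y\rangle_\Theta\ge\kappa k/64 .
$$
We have $|Y|\le|y|$, and $|Y|\le k$ because $L_B\le2^k$. Therefore
$$
Y^2\le k(y^2\wedge|y|)\le Ck\log\cosh(y/2).
$$
As $\langle y\rangle_\Theta\ge0$, it follows that $\langle Y^2\rangle_\Theta\le Ck\langle Y\rangle_\Theta$. Chebyshev's inequality, applied to the identity injection, bounds the type II error by $C/(n\kappa)$. Thus $n\ge C\alpha^{-1}\log d/\kappa$ suffices.

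**The sum test.** Let $\mu=\langle M_1^2\rangle_\Theta$, so that $\mu\ge1+\sqrt\zeta$ by (G). By (N), the variance of $M_1^2$ is at most $2\mu^2$. Under the null its mean is $1$ and its variance is at most $2$. For $t\in(0,1]$, the test $\psi_{\rm sum}(t)$ thus has type I error at most $8/(nt^2)$. Its type II error is at most $32/(nt^2)$ whenever $\mu\ge1+t$. Taking $t=1\wedge\sqrt\zeta$ shows that $n\ge C\alpha^{-1}(1+1/\zeta)$ suffices.

**The degree test.** By Hoeffding's inequality, the type I error is at most $8/n+de^{-n\eta/8}$. If $\mu\ge2$, the component $\psi_{\rm sum}(1)$ has type II error at most $32/n$. Otherwise choose $u$ attaining $\|\Sigma(\theta/4)\mathbf 1\|_\infty$. By (G), the variable $d^{-1/2}\sum_{v\ne u}x_ux_v$ has mean at least $\sqrt\eta$ and second moment at most $\mu<2$. The type II error is then at most $8/(n\eta)$. Thus $n\ge C\alpha^{-1}(1+\log d/\eta)$ suffices.

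Choosing the test that attains the minimum in $N_+(\theta/4)$ proves the theorem. ∎

## 7 Proof of Theorem 4.1

The lower bound is Le Cam's inequality. For the upper bound, let $x^j$ denote $x$ with coordinate $j$ flipped. Let $T_t$ be the semigroup on $\{\pm1\}^{nd}$ generated by $\mathcal Lg(x)=\sum_j[g(x^j)-g(x)]$. It preserves the uniform law, and $T_tx_A=e^{-2t|A|}x_A$. Write $\mathbb E_\Theta$ for expectation over $n$ samples.

**Lemma 7.1.** There is $\tau=\tau(\delta)$ such that, whenever $\|\Theta\|_2\le1-\delta$ and $F\ge0$ is not identically zero,
$$
\mathbb E_\Theta\big[(T_\tau F)^{-1}\big]\le\big(\mathbb E_\Theta T_\tau\sqrt F\big)^{-2}.
$$

**Lemma 7.2.** If $\|\Theta\|_2\le1-\delta$ and $r\in(0,1]$, then $\langle x_A\rangle_{r^2\Theta}\le(re^{1/(2\delta)})^{|A|}\langle x_A\rangle_\Theta$ for all $A$.

Set $c_\delta=e^{-4\tau-1/\delta}$ and $\chi=\chi_n(c_\delta\mathcal S)$. We may assume $\chi>0$. Let $f$ be the point of smallest $L^2(\mathbb P_0^{\otimes n})$ norm in the closed convex hull of
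$$
\{L_{c_\delta\Theta}^{\otimes n}-1:\Theta\in\mathcal S\}.
$$
Then $\mathbb E_0f=0$ and $\mathbb E_0f^2=\chi$. The optimality condition for projection onto a convex set gives $\mathbb E_{c_\delta\Theta}f\ge\chi$ for every $\Theta\in\mathcal S$.

By (G), all Fourier coefficients of $f$ are nonnegative. Applying Lemma 7.2 to each of them yields
$$
\mathbb E_\Theta T_\tau|f|\ge\mathbb E_\Theta T_\tau f\ge\mathbb E_{c_\delta\Theta}f\ge\chi .
$$
Let $g=T_\tau(f^2)$. Then $\mathbb E_0g=\chi$, while Lemma 7.1 gives $\mathbb E_\Theta g^{-1}\le\chi^{-2}$. By Markov's inequality, both errors of the test $\mathbb 1[g\ge\chi^{3/2}]$ are at most $\chi^{-1/2}$. ∎

## 8 Discussion

The sample complexity of detecting a subgraph in a ferromagnet is described by the parameters $\kappa,\eta,\zeta$. Arboricity appears as the weak-coupling form of $\kappa$.

Our results fall short of a constant-factor formula in one case. Suppose that the largest parameter is $\kappa$ or $\eta$, and that it exceeds the next by only $d^{o(1)}$. Then Theorems 2.2 and 3.2 leave a factor of order at most $\log d/\log(e\rho)$. Theorem 4.1 closes this gap when the alternative is restricted to high temperature, but its answer is a second moment rather than a closed formula. We have not closed it for unrestricted couplings.

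All of our characterizations allow a constant rescaling of $\theta$, and we have not sought sharp constants. We also make no claim that the scan test or the test of Section 7 can be computed efficiently.

## Appendix A. Proofs

### A.1 Lower Bound Proofs

Take two independent samples $x,x'$ from $\theta\mathrm A$, and weight their law by $\prod_{u\in U}(1+x_ux_u')$. The total weight is $K_U$. The normalized measure $\langle\cdot\rangle^U$ is the ferromagnet on two copies of $G_*$ glued along $U$.

Identifying every remaining vertex with its copy turns this model into $2\theta\mathrm A$. We call this *folding*. By (G), folding raises correlations. As in Section 5, the quantities $\Sigma,W,\kappa,\zeta$ are evaluated at $2\theta$.

*Proof of Lemma 5.1.* Add the vertices of $U$ one at a time, in an order that is optimal for $\kappa$. Adding $v$ to the current set $U'$ multiplies $K_{U'}$ by $1+\langle x_vx_v'\rangle^{U'}$. By (G), this correlation is at most its value when all vertices $u\prec v$ are glued.

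In that model, delete the glued vertices in increasing order and apply (GHS) each time. Just before $u$ is deleted, the model folds to $2\theta\mathrm A$ restricted to $\{w\succeq u\}$. This deletion therefore costs at most $W_{vu}^2$. At the end, the two copies of $v$ are disconnected. Hence
$$
\langle x_vx'_v\rangle^{U'}\le1\wedge\sum_{u\prec v}W_{vu}^2\le\kappa ,
$$
and $K_U\le(1+\kappa)^{|U|}$. ∎

*Proof of Lemma 5.2.* Expanding the weight $\prod_{u\in U}(1+x_ux'_u)$ gives
$$
\frac{T(U)}{K_U}=\sum_\ell\frac{\ell!}{d^\ell}\sum_{\substack{F,F'\subseteq U^c\\|F|=|F'|=\ell}}\lambda_F\lambda_{F'}\langle x_Fx'_{F'}\rangle^U .
$$
Put
$$
a=\frac1d\sum_{v\ne w\in U^c}\lambda_v\lambda_w\langle x_vx_w\rangle^U,\qquad b=\frac1d\sum_{v,w\in U^c}\lambda_v\lambda_w\langle x_vx'_w\rangle^U .
$$
Deleting the vertices of $U$ one at a time, with (GHS) and folding, gives
$$
\langle x_vx_w'\rangle^U\le\sum_{u\in U}\Sigma_{vu}\Sigma_{uw},\qquad\text{so}\qquad b\le\frac1d\sum_{u\in U}(\Sigma\lambda)_u^2 . \tag{A.1}
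$$
Folding also shows that $a\le\beta$, and that the terms of $b$ with $v\ne w$ sum to at most $\beta$. By (A.1) and $\Sigma_{vu}^2\le\Sigma_{vu}$, the terms with $v=w$ sum to at most $\beta$ as well. Thus $a\le1/4$ and $b\le1/2$.

Apply (N) to $\langle x_Fx'_{F'}\rangle^U$. A pairing has $j$ pairs inside each copy and $r$ pairs across, where $\ell=2j+r$. The pairs determine $F$ and $F'$. Dropping the requirement that the pairs be disjoint, we obtain
$$
\frac{T(U)}{K_U}\le\sum_{j,r\ge0}\frac{(2j+r)!}{j!^2\,r!}\Big(\frac a2\Big)^{2j}b^r\le\sum_{j,r\ge0}\binom{2j+r}ra^{2j}b^r=\sum_{j\ge0}\frac{a^{2j}}{(1-b)^{2j+1}} .
$$
The last sum is at most $[(1-b)(1-4a^2)]^{-1}\le e^{2b+8a^2}$. Now use (A.1) and $a\le\beta$. ∎

### A.2 Upper Bound Proofs

*Proof of Lemma 6.1.* Write $h=h_v$, and let $\langle\cdot\rangle^-$ refer to the model with $v$ deleted. Summing over $x_v$ gives
$$
\langle x_ah\rangle-\langle x_ax_v\rangle=\frac{\langle x_a(h\cosh h-\sinh h)\rangle^-}{\langle\cosh h\rangle^-}.
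$$
The series $\frac13h^3\cosh h-h\cosh h+\sinh h$ has nonnegative coefficients. By (G), the right side is therefore at most $\frac13\langle x_ah^3\rangle$. By (N), this is at most $\langle x_ah\rangle\langle h^2\rangle$. ∎

*Proof of Lemma 6.2.* We compare derivatives in two families of couplings, in the spirit of Aizenman and Grimmett (1991). The key claim is that in any ferromagnet with $\langle h_v^2\rangle\le1/2$, and for distinct $a,b\ne v$,
$$
\frac12\sum_{u<w}\theta_{vu}\theta_{vw}\operatorname{Cov}(x_ax_b,x_ux_w)\le\sum_w\theta_{vw}\operatorname{Cov}(x_ax_b,x_vx_w). \tag{A.2}
$$

We use random currents. A current $\mathbf n$ assigns a nonnegative integer to each edge and has weight $\mathsf w(\mathbf n)=\prod_e\theta_e^{\mathbf n_e}/\mathbf n_e!$. Its set of odd-degree vertices is $\partial\mathbf n$. With $\mathcal Z=\sum_{\partial\mathbf n=\emptyset}\mathsf w(\mathbf n)$, we have $\langle x_A\rangle=\mathcal Z^{-1}\sum_{\partial\mathbf n=A}\mathsf w(\mathbf n)$. For $u\neq w$, the switching lemma (Griffiths, Hurst and Sherman, 1970; Aizenman, 1982) gives
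$$
\operatorname{Cov}(x_ax_b,x_ux_w)=\mathcal Z^{-2}\sum_{\substack{\partial\mathbf n=\{a,b\}\triangle\{u,w\}\\\partial\mathbf n'=\emptyset}}\mathsf w(\mathbf n)\mathsf w(\mathbf n')\,\mathbb 1[\mathcal C_a\ne\mathcal C_b],
$$
where $\mathcal C_a$ is the cluster of $a$ in the support of $\mathbf n+\mathbf n'$.

By parity, one of $u,w$ lies in $\mathcal C_a$ and the other in $\mathcal C_b$. Let $I(u,w)$ be the part of the sum with $u\in\mathcal C_a$ and $w\in\mathcal C_b$, and set $I(u,u)=0$. The covariance equals $I(u,w)+I(w,u)$. Let $I_a$ and $I_b$ be the parts of $I$ with $v\notin\mathcal C_a$ and $v\notin\mathcal C_b$ respectively. The two clusters are disjoint, so $I\le I_a+I_b$.

On the event $\mathcal C_b=S$, both currents vanish on edges leaving $S$, and the sum factorizes over $S$ and $S^c$. Hence
$$
I(u,w)=\sum_{S:\ b,w\in S,\ a,u\notin S}\Omega_w(S)\,\langle x_ax_u\rangle_{S^c},
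$$
where $\Omega_w(S)\ge0$ does not depend on $u$, and the bracket refers to the model restricted to $S^c$. The sum $I_b(u,w)$ consists of the terms with $v\notin S$. For such $S$, (G) and Lemma 6.1 give
$$
\frac12\sum_{u\notin S}\theta_{vu}\langle x_ax_u\rangle_{S^c}\le\langle x_ax_v\rangle_{S^c}.
$$
Therefore $\frac12\sum_u\theta_{vu}I_b(u,w)\le I(v,w)$. Symmetrically, $\frac12\sum_w\theta_{vw}I_a(u,w)\le I(u,v)$. Combining these bounds,
$$
\frac12\sum_{u,w}\theta_{vu}\theta_{vw}I(u,w)\le\sum_w\theta_{vw}[I(v,w)+I(w,v)],
$$
which is (A.2).

For $r\in[0,1]$, let $\Theta(r)$ have couplings $rB_{vu}$ at $v$, and $B_{uw}+\frac14(1-r^2)B_{uv}B_{vw}$ elsewhere. Then $r\frac d{dr}\langle x_ax_b\rangle_{\Theta(r)}$ is the right side of (A.2) minus the left side, both evaluated at $\Theta(r)$.

Let $V(r)=r^2\sum_{u,w}B_{vu}B_{vw}\langle x_ux_w\rangle_{\Theta(r)}$ be the second moment of the local field at $v$. On any interval $[r_0,1]$ where $V\le1/2$, the correlations away from $v$ are nondecreasing in $r$. Consequently $V\le V(1)\le1/4$ on that interval. By continuity, the interval extends to $r_0=0$. Since $\Theta(1)=B$, and $\Theta(0)$ is the eliminated model together with an isolated vertex, the lemma follows. ∎

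*Proof of Lemma 6.3.* Order the vertices so that those eliminated earlier are larger. Let $B^v$ be the model just before $v$ is eliminated. Define $P_{vu}=B^v_{vu}/2$ for $u\prec v$, and $P_{vu}=0$ otherwise. Put $Q=(I-P)^{-1}$ and $\Gamma=QQ^T$. From $Q=I+PQ$ we get
$$
\Gamma_{va}=\sum_uP_{vu}\Gamma_{ua}\quad(a\prec v),\qquad\Gamma_{vv}=1+\sum_{u,w}P_{vu}P_{vw}\Gamma_{uw}.
$$

We show by induction along $\prec$ that
$$
\Gamma_{vv}<1+t,\qquad\Gamma_{va}\le\langle x_vx_a\rangle_{B^v}\quad(a\prec v). \tag{A.3}
$$
The induction hypothesis and Lemma 6.2 give $\Gamma_{uw}\le\frac54\langle x_ux_w\rangle_{B^v}$ for all $u,w\prec v$. Hence $\Gamma_{vv}-1\le\frac5{16}\langle h_v^2\rangle_{B^v}<t$. By Lemma 6.1,
$$
\Gamma_{va}\le\tfrac58\langle h_vx_a\rangle_{B^v}\le\tfrac56\langle x_vx_a\rangle_{B^v}.
$$
This proves (A.3).

At every stage, the coupling between $u$ and $w$ is at least $4\sum_p(\theta/4)^{|p|}$, summed over paths from $u$ to $w$ whose interior vertices have been eliminated. This holds initially, and the elimination rule preserves it. So $P_{vu}$ dominates the weight of the paths from $v$ to $u$ whose interior lies above $v$.

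Cutting a path at its successive running minima now gives $\overline W_{vu}(\theta/4)\le Q_{vu}$. Therefore
$$
\sum_{u\prec v}\overline W_{vu}(\theta/4)^2\le\Gamma_{vv}-1<t .
$$
Cutting a path at its smallest vertex gives $\overline\Sigma_{ab}(\theta/4)\le\Gamma_{ab}$ for $a\ne b$. By (A.3) and Lemma 6.2, this is at most $\Sigma_{ab}(\theta)$. ∎

*Proof of Lemma 6.4.* Let $h_v$ be the local field of $B$, and put
$$
a_v(r)=\langle x_vh_v\rangle_{rB}=\langle h_v\tanh(rh_v)\rangle_{rB}.
$$
By (G), $a_v$ is nondecreasing. Since $\frac d{dr}\log Z_{rB}=\frac12\sum_va_v(r)$,
$$
\langle\log L_B\rangle_B=\frac12\sum_v\int_0^1r\,a_v'(r)\,dr .
$$
Fix $v$, and choose $r_0\in(0,1]$ with $r_0^2\langle h_v^2\rangle_{r_0B}=t$. The inequality $z\tanh z\ge z^2-z^4/3$ and (N) give $r_0a_v(r_0)\ge t-t^2$. For $r\le r_0$, (G) gives $a_v(r)\le rt/r_0^2$. Thus
$$
\int_0^1r\,a_v'(r)\,dr\ge r_0a_v(r_0)-\int_0^{r_0}a_v(r)\,dr\ge\frac t2-t^2\ge\frac t4 .
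$$
Summing over $v$ proves the lemma. ∎

*Proof of Proposition 2.4.* The first assertion is (F). For the converse, suppose $B$ is a witnessing model for $4\theta$ at level $t\le1/4$, on a set $U$. Let $L$ be the density of the marginal of $\mathbb P_{4\theta\mathrm A}$ on $U$. Then
$$
\frac{t|U|}8\le\langle\log L_B\rangle_{4\theta\mathrm A}\le\langle\log L\rangle_{4\theta\mathrm A}\le\log\langle L^2\rangle_0\le|U|\,\kappa(8\theta).
$$
The four steps use Lemma 6.4 with Definition 3.1, nonnegativity of relative entropy, Jensen's inequality, and Lemma 5.1. Hence for each $t\in(8\kappa(8\theta),1/4]$, the procedure started at $4\theta\mathrm A$ eliminates every vertex. Apply Lemma 6.3 and let $t\downarrow8\kappa(8\theta)$. ∎

### A.3 High-Temperature Proofs

Suppose $\|\Theta\|_2\le1-\delta$. By (F), the matrix $(\langle x_ux_v\rangle_\Theta)$ is entrywise at most $(I-\Theta)^{-1}$, so its spectral norm is at most $1/\delta$.

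Say that $\mu$ satisfies LSI$(K)$ if, for all $g\ge0$,
$$
\operatorname{Ent}_\mu(g)\le K\sum_j\mathbb E_\mu\big(\sqrt{g(x^j)}-\sqrt{g(x)}\big)^2 .
$$
We use the following theorem of Bauerschmidt and Dagallier (2022, Theorem 1.1 and the remark closing their Section 1.1). Let $J$ be positive definite, with nonpositive off-diagonal entries and $\|J\|_2\le1$. Then the spin measure proportional to $e^{-\beta x^TJx/2}$, with any external field, satisfies LSI$(\frac12+\beta e^{2\beta\xi})$. Here $\xi$ is the spectral norm of the zero-field two-point matrix.

Taking $J=(I-\Theta)/2$ and $\beta=2$ shows that $\mathbb P_\Theta$ satisfies LSI$(\frac12+2e^{4/\delta})$. By tensorization, so does $\mathbb P_\Theta^{\otimes n}$. Taking $\beta=0$ shows that product measures satisfy LSI$(\frac12)$.

*Proof of Lemma 7.1.* By approximation we may assume $F>0$. Let $\mu_t=\mathbb P_\Theta^{\otimes n}T_t$. This is the law of the sample multiplied coordinatewise by independent signs. By subadditivity of entropy, $\mu_t$ satisfies LSI$(K)$ with $K=1+2e^{4/\delta}$. Also $\mu_t(x^j)\le\coth(t)\mu_t(x)\le2\mu_t(x)$ for $t\ge1$.

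Set $\tau=1+9K/4$. Let $p(t)=-1$ on $[0,1]$, and let $p$ increase with slope $2/(3K)$ afterwards, so that $p(\tau)=1/2$. With $u=T_{\tau-t}F$, put
$$
\Psi(t)=\frac1p\log\mathbb E_{\mu_t}u^p,
$$
extended continuously at $p=0$. The lemma is the inequality $\Psi(0)\ge\Psi(\tau)$.

Write $u^j(x)=u(x^j)$ and $D(a,b)=a^{p-1}(b-a)-(b^p-a^p)/p$. Concavity of $z^p/p$ gives $D\ge0$. For $p\ne0$, differentiation yields
$$
\Psi'(t)\,\mathbb E_{\mu_t}u^p=\frac{p'}{p^2}\operatorname{Ent}_{\mu_t}(u^p)-\sum_j\mathbb E_{\mu_t}D(u,u^j).
$$
This is nonpositive for $t<1$, where $p'=0$.

For $t>1$, the ratio bound gives $\mathbb E_{\mu_t}D(u^j,u)\le2\,\mathbb E_{\mu_t}D(u,u^j)$. By Cauchy–Schwarz and $1-p\ge1/2$,
$$
D(a,b)+D(b,a)=(1-p)(b-a)\int_a^bz^{p-2}dz\ge\frac2{p^2}\big(b^{p/2}-a^{p/2}\big)^2 .
$$
Together with LSI$(K)$, these inequalities give
$$
\sum_j\mathbb E_{\mu_t}D(u,u^j)\ge\frac2{3Kp^2}\operatorname{Ent}_{\mu_t}(u^p).
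$$
Hence $\Psi'\le0$ for $t>1$ as well. ∎

*Proof of Lemma 7.2.* Consider any ferromagnet that is entrywise at most $\Theta$, and a vertex $v\in A$. Write $h=h_v$, so that $\langle h^2\rangle\le1/\delta$. Let $\langle\cdot\rangle^-$ refer to the model with $v$ deleted. After the couplings at $v$ are multiplied by $r$, the expectation of $x_A$ becomes
$$
\frac{\langle x_{A\setminus v}\sinh(rh)\rangle^-}{\langle\cosh(rh)\rangle^-}\le r\langle x_{A\setminus v}\sinh h\rangle^-=r\langle\cosh h\rangle^-\langle x_A\rangle ,
$$
where (G) is applied to each term of the series. By Jensen's inequality,
$$
\langle\cosh h\rangle^-=\langle1/\cosh h\rangle^{-1}\le\langle e^{-h^2/2}\rangle^{-1}\le e^{1/(2\delta)} .
$$
Starting from $\Theta$, apply this to each $v\in A$ in turn. The final couplings are at least $r^2\Theta$, so (G) completes the proof. ∎
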